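# A short proof of the renormalisation group theorem for multiple zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi-Fard, Manchon, Singer and Zhao proved that the quasi-shuffle compatible extensions of multiple zeta values to all integer arguments form a torsor under an infinite-dimensional pro-unipotent group. We give a short, elementary proof of the whole theorem, including the existence of an extension. It uses no Birkhoff decomposition, no Hoffman isomorphism, no Eulerian idempotent and no structure theorem for Hopf algebras. In a supplement we list the free parameters in every depth, a problem those authors left open.

## 1. The theorem

### Setting

Let $H$ be the $\mathbb Q$-vector space with basis the words in the letters $z_k$, $k\in\mathbb Z$. The empty word is $1$. The word $w=z_{k_1}\cdots z_{k_n}$ has length $|w|=n$ and weight $\operatorname{wt}w=k_1+\dots+k_n$. The product with unit $1$ and the coproduct given by
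$$z_au*z_bv=z_a(u*z_bv)+z_b(z_au*v)+z_{a+b}(u*v),\qquad \Delta w=\sum_{uv=w}u\otimes v$$
make $H$ a commutative Hopf algebra [H]. Its counit $\varepsilon$ is the coefficient of $1$. The product adds weights.

For a commutative $\mathbb Q$-algebra $A$, the *characters* (unital algebra maps $H\to A$) form a group $G_A$ under $(f\star g)(w)=\sum_{uv=w}f(u)g(v)$. Its unit is $e=\varepsilon\cdot 1_A$. Its Lie algebra consists of the *infinitesimal characters*, the linear maps that kill $1$ and all products $u*v$ of nonempty words. The bracket is the $\star$-commutator.

Put
$$S_1=\{1\},\qquad S_2=\{2,1,0,-2,-4,\dots\},\qquad S_j=\mathbb Z_{\le j}\quad(j\ge3),$$
so that $S_1\subset S_2\subset S_3\subset\cdots$. The series
$$\zeta(s_1,\dots,s_n)=\sum_{m_1>\dots>m_n>0}m_1^{-s_1}\cdots m_n^{-s_n}$$
converges absolutely when all $\operatorname{Re}s_i>1$. It continues meromorphically to $\mathbb C^n$ and is holomorphic off the hyperplanes $s_1+\dots+s_j\in S_j$, $1\le j\le n$ [AET].

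A nonempty word is *non-singular* if $\operatorname{wt}u\notin S_{|u|}$ for each of its nonempty prefixes $u$, including itself. Let $N$ be the span of the non-singular words. Define the linear map $\zeta^*:N\to\mathbb C$ by $\zeta^*(z_{k_1}\cdots z_{k_n})=\zeta(k_1,\dots,k_n)$. The set of *renormalisations* and the *renormalisation group* are
$$X=\{\alpha\in G_{\mathbb C}:\alpha|_N=\zeta^*\},\qquad T_A=\{\phi\in G_A:\phi|_N=0\}.$$
The Lie algebra $\mathfrak t_A$ of $T_A$ consists of the infinitesimal characters that kill $N$.

The facts just recalled are needed to state the theorem. They are the only results quoted in its proof.

### Statement

The main theorem of [EMSZ] has a general part and a part specific to multiple zeta values.

**Theorem 1** ([EMSZ, 3.1, 3.2]). *Let $\mathcal H$ be a Hopf algebra over a field $F$, and let $\mathcal A$ be an $F$-algebra. Let $G$ be a convolution group, with unit $e$, of linear maps $\mathcal H\to\mathcal A$ sending $1$ to $1$; for example, the character group when $\mathcal A$ is commutative. Let $M\subset\ker\varepsilon$ be a subspace such that*
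$$\Delta x-x\otimes1-1\otimes x\in M\otimes\mathcal H\qquad(x\in M).$$
*Then $T=\{g\in G:g|_M=0\}$ is a subgroup. For every linear map $\xi:M\to\mathcal A$, the set $X_\xi=\{g\in G:g|_M=\xi\}$ is empty or a coset $T\star\alpha$. That is, $T$ acts on $X_\xi$ freely and transitively from the left.*

The hypotheses in [EMSZ] that $\mathcal H$ is connected and filtered and that $F$ has characteristic zero are not needed.

**Theorem 2** ([EMSZ, 3.2, 4.6, 5.1–5.3]).

1. *$T_A$ is a subgroup of $G_A$, and $T_{\mathbb C}$ acts freely and transitively on $X$.*
2. *For $A\ne0$, the Lie algebra $\mathfrak t_A$ is infinite-dimensional.*
3. *The ideal $\mathcal N$ generated by $N$ is a Hopf ideal, and $T_A$ is the character group of $H/\mathcal N$. This group is pro-unipotent. There is a subspace $W\subset H/\mathcal N$ such that restriction identifies both $T_A$ and $\mathfrak t_A$ with $\operatorname{Hom}(W,A)$.*
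4. *$X$ is nonempty, and in fact uncountable.*

### Earlier proofs and what is new

The proofs I know are those of [EMSZ] and of the shorter announcement [EMSZ0], which uses the same tools. Both take existence from Manchon and Paycha [MP].

| Step | Earlier proof | This paper |
|---|---|---|
| Subgroup and action | Three computations, two with the antipode recursion | $T$ is a stabiliser |
| Infinite dimension | Hoffman's isomorphism, the Eulerian idempotent, free Lie algebras | Explicit commutators of weight $1$ |
| The space $W$ | Quillen's structure theorem | One minimal-polynomial argument |
| Existence | Regularised sums of symbols, Hoffman's isomorphism, Connes–Kreimer factorisation | One explicit series, evaluated where it has no pole |

Sections 2–5 contain the complete proof. Section 6, which that proof does not use, proves the following new result.

**Theorem 3.** *Fix any total order on the letters. Let $L$ be the set of Lyndon words $\ell$ with $\operatorname{wt}\ell\in S_{|\ell|}$. Then $H$ is a polynomial ring in the variables $L$ over the subalgebra generated by $N$. Consequently $L$ can be taken as a basis of $W$, and $\alpha\mapsto\alpha|_L$ is a bijection $X\to\mathbb C^L$.*

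**Sources of ideas.** Lemma 4 is the familiar principal specialisation of quasisymmetric functions. Lemma 5 is modelled on Karr's criterion for indefinite sums [Ka]; see [AS] for difference-ring methods applied to harmonic sums. Polynomiality over coideal subalgebras is known in much greater generality [Z], but we prove directly the case we need. The series in Section 5 is a closed form of the regularisation in [MP]. Cutting a word at its lowest point, as in Section 6, goes back to Spitzer [Sp] and Schützenberger [Sc].

## 2. The action

*Proof of Theorem 1.* Put $C=F1\oplus M$. Then $\Delta C\subset C\otimes\mathcal H$, so $f\star g$ makes sense for $f\in\operatorname{Hom}(C,\mathcal A)$ and $g\in G$. By the coalgebra axioms this is a right action of $G$ on $\operatorname{Hom}(C,\mathcal A)$, and
$$e|_C\star g=g|_C .$$
Thus $T$ is the stabiliser of the point $e|_C$, and $X_\xi$ is a fibre of its orbit map. A stabiliser is a subgroup, and the nonempty fibres of the orbit map are its cosets $T\star\alpha$. ∎

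Nonempty prefixes of non-singular words are non-singular. So Theorem 1 applies with $M=N$, which proves **Theorem 2(1)**. It applies equally to the Hopf subalgebras on non-positive or on negative letters.

## 3. Infinite dimension

**Lemma 4.** *For $x\in A$ and $t\in A^\times$, the map $\beta_{x,t}(w)=\binom{x}{|w|}t^{\operatorname{wt}w}$ is a character.*

*Proof.* Since $*$ adds weights, we may take $t=1$. The map $\beta_{1,1}$ is $1$ on words of length at most one and $0$ on the others. It is a character, because all words in $u*v$ have length at least $\max(|u|,|v|)$, and $z_a*z_b=z_az_b+z_bz_a+z_{a+b}$.

Its $m$-th convolution power is $\beta_{m,1}$. So the polynomial identities $\beta_{x,1}(u*v)=\beta_{x,1}(u)\beta_{x,1}(v)$ hold for all positive integers $x$, and hence identically. ∎

*Proof of Theorem 2(2).* Since $\beta_{0,1}=e$, the derivative $p=\frac{d}{dx}\beta_{x,1}\big|_{x=0}$ is an infinitesimal character. It equals $1$ on every letter. Let $p_a$ agree with $p$ in weight $a$ and vanish in all other weights. It is again an infinitesimal character, because $*$ adds weights.

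The commutator $[p_a,p_{1-a}]$ vanishes outside weight $1$. No non-singular word has weight $1$, since $1\in S_n$ for all $n$. Hence $[p_a,p_{1-a}]\in\mathfrak t_A$. For $a,b\ge1$, its value on $z_bz_{1-b}$ is $1$ if $a=b$ and $0$ otherwise. So the commutators with $a\ge1$ are linearly independent over $A$. ∎

## 4. Polynomial structure

**Lemma 5.** *Let $K\subset H$ be the unital subalgebra generated by a set of words that is closed under taking nonempty prefixes. Let $w=uz_k$ be a word with $u\in K$. If $w$ is a root of a nonzero polynomial over $K$, then $w\in K$.*

*Proof.* Polynomials are evaluated with the product $*$. By Lemma 4,
$$\sigma=(\mathrm{id}\otimes\beta_{1,t})\Delta:\ H\to H[t,t^{-1}]$$
is an algebra map. It sends the word $vz_j$ to $vz_j+t^jv$. Therefore $\sigma K\subset K[t,t^{-1}]$, and
$$\sigma x=x+\sum_jt^j\,\partial_jx ,$$
where $\partial_j$ deletes a final letter $z_j$ and kills the words not ending in $z_j$. In particular, $\sigma x=x$ only if $x\in\mathbb Q$.

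Let $P(Y)=a_dY^d+\dots+a_0\in K[Y]$, with $a_d\neq0$, vanish at $w$. Choose $d$ minimal, and then the length of $a_d$ (that of its longest word) minimal. Clearly $d\ge1$. Put
$$Q(Y)=\sum_i\sigma(a_i)\,(Y+t^ku)^i-P(Y)=\sum_jt^jQ_j(Y),\qquad Q_j\in K[Y].$$
Then $Q(w)=\sigma(P(w))-P(w)=0$, so every $Q_j$ vanishes at $w$. Each $Q_j$ has degree at most $d$. Its coefficient of $Y^d$ is $\partial_ja_d$, which is zero or shorter than $a_d$. By minimality every $Q_j$ is zero, so $Q=0$.

The coefficient of $Y^d$ in $Q$ gives $\sigma a_d=a_d$, so $a_d\in\mathbb Q^\times$. The coefficient of $Y^{d-1}$ gives
$$d\,a_d\,t^ku+\sigma a_{d-1}-a_{d-1}=0 .$$
This says that $\sigma$ fixes $d\,a_dw+a_{d-1}$. That element is therefore rational, and $w\in K$. ∎

Let $R$ be the unital subalgebra generated by $N$. List the nonempty words as $w_1,w_2,\dots$ so that each comes after its proper prefixes, for example by increasing $\sum_i(1+|k_i|)$. Adjoin them to $R$ one at a time. By Lemma 5, each word is either already present or a new polynomial variable. If $B$ is the set of words of the second kind, then
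$$H=R[B]\quad\text{is a polynomial ring over }R. \tag{1}$$

*Proof of Theorem 2(3).* A character kills $N$ exactly when it factors through $H/\mathcal N$. We have $\varepsilon(N)=0$ and $\Delta N\subset N\otimes H+1\otimes N$, so $\mathcal N$ is a bi-ideal. The projection $H\to H/\mathcal N$ belongs to the group $T_{H/\mathcal N}$. So does its inverse, which is its composite with the antipode. Hence the antipode preserves $\mathcal N$, and $\mathcal N$ is a Hopf ideal.

Since $N$ generates $R$ and $\varepsilon(N)=0$, we have $R/NR=\mathbb Q$. So (1) gives $H/\mathcal N=\mathbb Q[B]$. Characters and infinitesimal characters of a polynomial ring are freely determined by their values on the variables. We may therefore take $W$ to be the span of $B$.

Finally, $\phi\mapsto(\mathrm{id}\otimes\phi)\Delta$ represents $T_A$ on the $A$-span of $1,w_1,\dots,w_i$ by unitriangular matrices. The entries include $\phi(w_1),\dots,\phi(w_i)$, so as $i$ grows they generate the coordinate ring $H/\mathcal N$. The group is thus the inverse limit of its images in unitriangular groups, so it is pro-unipotent. ∎

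## 5. Existence

*Proof of Theorem 2(4).* By (1), the task is to extend $\zeta^*$ to an algebra map $R\to\mathbb C$.

Put $Z(1;s)=1$. For a nonempty word $w$ and large $\operatorname{Re}s$, put
$$Z(w;s)=\sum_{w=u_1\cdots u_r}\ \sum_{m_1>\dots>m_r>0}\ \prod_{i=1}^r\binom{m_i^{-s}}{|u_i|}\,m_i^{-\operatorname{wt}u_i}, \tag{2}$$
where the outer sum runs over all factorisations into nonempty words. For $n\ge1$ write $\binom xn=\sum_{j=1}^nc_{n,j}x^j$. Then (2) becomes the finite sum
$$Z(w;s)=\sum_{w=u_1\cdots u_r}\ \sum_{1\le j_i\le|u_i|}\Big(\prod_{i=1}^rc_{|u_i|,j_i}\Big)\,\zeta(\operatorname{wt}u_1+j_1s,\dots,\operatorname{wt}u_r+j_rs). \tag{3}$$
All $j_i$ are positive. So each series converges absolutely for large $\operatorname{Re}s$, and none of the lines traced out by the arguments lies in a singular hyperplane. Hence $Z(w;s)$ continues meromorphically to $\mathbb C$.

*$Z$ is multiplicative.* The part of (2) with $m_1\le m$ is the value at $w$ of the character
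$$\beta_{m^{-s},\,1/m}\star\cdots\star\beta_{2^{-s},\,1/2}\star\beta_{1,1}.$$
Let $m\to\infty$ and apply the identity theorem. This shows that $Z$, extended linearly, is an algebra map from $H$ to the meromorphic functions on $\mathbb C$.

*$Z(w;0)=\zeta^*(w)$ for non-singular $w$.* For every factorisation of $w$ and every $i$, the number $\operatorname{wt}u_1+\dots+\operatorname{wt}u_i$ lies outside $S_{|u_1\cdots u_i|}$, and hence outside $S_i$. So every term of (3) is holomorphic at $s=0$. At that point the zeta factor does not depend on the $j_i$, and $\sum_jc_{n,j}=\binom1n$ vanishes for $n\ge2$. Only the factorisation into letters survives, and it gives $\zeta^*(w)$.

It follows that $Z$ maps $R$ to functions holomorphic at $0$, and that $x\mapsto Z(x;0)$ is an algebra map $R\to\mathbb C$ extending $\zeta^*$. The elements of $X$ are exactly its extensions to characters of $H=R[B]$. So restriction to $B$ is a bijection $X\to\mathbb C^B$. The set $B$ is infinite, because $\mathfrak t_{\mathbb Q}\cong\mathbb Q^B$ is infinite-dimensional. ∎

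This completes the proof of Theorems 1 and 2.

## 6. Supplement: the free parameters in every depth

A *Lyndon word* is a nonempty word lexicographically smaller than each of its proper nonempty suffixes. The shuffle product $u\sqcup\!\sqcup v$ is the sum of all interleavings of $u$ and $v$.

We now quote Radford's theorem [R]: over $\mathbb Q$, the shuffle algebra on a totally ordered alphabet is the polynomial ring on the Lyndon words. The difference $u*v-u\sqcup\!\sqcup v$ consists of shorter words of the same weight. So induction on length gives the following.

**(R)** *The $*$-monomials in Lyndon words form a basis of $H$. The expansion of a word $w$ involves only monomials of total weight $\operatorname{wt}w$ and total length at most $|w|$.*

**Lemma 6.** *Let $w$ have length $n\ge1$ and weight $k\notin S_n$. Then $w$ is a linear combination of non-singular words and of shuffles $u\sqcup\!\sqcup v$ with $u,v$ nonempty and $|u|+|v|=n$.*

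*Proof.* If $n\le2$, then $w$ is non-singular unless $w=z_1z_b$. In that case $b\ne1$, because $2\in S_2$. So $z_bz_1$ is non-singular, and $w=z_1\sqcup\!\sqcup z_b-z_bz_1$.

Let $n\ge3$, so that $k>n$. Choose an irrational $\theta$ with $1<\theta<k/n$, and put $h(u)=\operatorname{wt}u-\theta|u|$. The prefixes of a word, including the empty one, have distinct values of $h$. Let $\mu(w)$ be the least of these values. We use descending induction on $\mu$ among the finitely many rearrangements of $w$.

Write $w=uv$ with $h(u)=\mu(w)\le0$. Then $v$ is nonempty, because $h(w)>0$. Also $h$ is positive on every nonempty prefix of $v$. If $u$ is empty, every nonempty prefix of $w$ has weight greater than its length, so $w$ is non-singular.

Otherwise consider $u\sqcup\!\sqcup v$. A prefix of an interleaving is made from a prefix $u'$ of $u$ and a prefix $v'$ of $v$. Its value of $h$ is $h(u')+h(v')\ge h(u)$, with equality only if $u'=u$ and $v'$ is empty. Therefore
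$$u\sqcup\!\sqcup v=w+(\text{rearrangements of }w\text{ with larger }\mu),$$
which completes the induction. ∎

*Proof of Theorem 3.* We first show that $R$ and $L$ generate $H$, by induction on the length of a word $w$. Work modulo $*$-polynomials in shorter words. If $\operatorname{wt}w\in S_{|w|}$, then $w$ is a combination of elements of $L$, by (R). Otherwise it is a combination of non-singular words, by Lemma 6.

For independence, fix $\ell\in L$. Let $c_\ell(x)$ be the coefficient of the monomial $\ell$ in the expansion (R) of $x$. This is an infinitesimal character. If $c_\ell(w)\ne0$ for a word $w$, then $|w|\ge|\ell|$ and
$$\operatorname{wt}w=\operatorname{wt}\ell\in S_{|\ell|}\subset S_{|w|}.$$
So $c_\ell$ kills the non-singular words, the words shorter than $\ell$, and the other Lyndon words of length $|\ell|$. These words form a prefix-closed set, and $c_\ell$ kills the algebra $K$ they generate.

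As $c_\ell(\ell)=1$, we have $\ell\notin K$. By Lemma 5, $\ell$ satisfies no nonzero polynomial over $K$. Now $K$ contains $R$ and all other elements of $L$ of length at most $|\ell|$. Ordering any finite subset of $L$ by length shows that it is algebraically independent over $R$.

Thus (1) holds with $L$ in place of $B$. The remaining assertions follow as in Sections 4 and 5. ∎

**Remark.** The question at the end of [EMSZ] asks for a basis, in all depths, of a space $W'$. That space is isomorphic to the quotient of $\ker\varepsilon$ by $N$ and the shuffles of nonempty words. It is graded by length $n$ and weight $k$. If $k\notin S_n$, the component vanishes by Lemma 6. If $k\in S_n$, then $N$ contributes nothing and Radford's theorem applies. So $L$ is also a basis of $W'$.

This corrects the depth-two list in Proposition 5.4(ii) of the arXiv version of [EMSZ]. That list contains $z_1z_{-2}=z_1\sqcup\!\sqcup z_{-2}-z_{-2}z_1$, which is zero in $W'$. Their main theorem is unaffected.

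**Corollary 7.** *Let $H'\subset H$ be the subalgebra spanned by the words in non-positive letters, or by the words in negative letters. Every character $\gamma:H'\to\mathbb C$ that agrees with $\zeta^*$ on $N\cap H'$ extends to an element of $X$.*

*Proof.* By Theorem 3, choose $\alpha\in X$ equal to $\gamma$ on $L\cap H'$. A Lyndon word of $H'$ outside $L$ has length at most two and does not begin with $z_1$, so it is non-singular. Hence $\alpha$ and $\gamma$ agree on all Lyndon words of $H'$. These generate $H'$, by (R) for the smaller alphabet. ∎

In particular, the renormalised values of [GZ] and [EMS] extend to arguments of mixed sign. For [GZ], this was noted as unclear by Komiyama [Ko, §2].
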